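\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calj}{{\mathcal J}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The number of divisors in the instanton boundary]{The number of divisors in the boundary of the instanton moduli space}
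\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cali_0(n)$ be the irreducible component of the moduli space of rank $2$ instanton bundles of charge $n$ on $\p3$ that contains the 't~Hooft bundles, and let $\partial\cali_0(n)$ be its boundary in the Gieseker--Maruyama moduli scheme. Jardim, Markushevich and Tikhomirov found $n$ divisors in the instanton boundary.

We prove that, for large $n$, the number of irreducible components of $\partial\cali_0(n)$ lies between $2^{n^{3/2}/3}$ and $2^{200\,n^{3/2}}$. The lower bound comes from divisors of dimension $8n-4$ whose generic points are instanton sheaves, singular along nodal unions of plane curves and lines.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{instanton sheaf of charge} $n\ge1$ is a rank $2$ torsion free sheaf $F$ on $\p3$ with $c_1(F)=0$, $c_2(F)=n$ and
$$ h^0(F(-1))=h^1(F(-2))=h^2(F(-2))=h^3(F(-3))=0. $$
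It is an \emph{instanton bundle} if it is locally free. Instanton sheaves are stable \cite[Theorem 4]{JMaT}, so they define points of the projective moduli scheme $\calm(n)$ of semistable rank $2$ sheaves with Chern classes $(0,n,0)$. The instanton bundles form an open subset $\cali(n)\subset\calm(n)$, which is affine by \cite{CO}.

Let $\cali_0(n)$ be the irreducible component of $\cali(n)$ containing the 't~Hooft bundles. It has dimension $8n-3$. The irreducibility theorem of \cite{T1,T2} states that $\cali_0(n)=\cali(n)$. We use neither that theorem nor the smoothness theorem of \cite{JV}, and so we formulate everything for $\cali_0(n)$. We study the boundary
$$ \partial\cali_0(n):=\overline{\cali_0(n)}\setminus\cali_0(n)\subset\calm(n), $$
and we write $N(n)$ for the number of its irreducible components.

The boundary is described in \cite{B1} for $n=1$ and in \cite{NT} for $n=2$. Several components for $n=3$ are constructed in \cite{GS,P1}. Perrin \cite{P2} studied limits of bundles that are singular along a smooth plane curve, and obtained boundary components of this kind for $n\le5$. For arbitrary charge, Jardim, Markushevich and Tikhomirov \cite{JMT1} constructed $n$ boundary divisors. Their generic points are instanton sheaves singular along smooth rational curves of degrees $1,\dots,n$. The subsequent papers \cite{JMT2,JMaT} produce other irreducible components of $\calm(n)$ that meet the instanton boundary. We know of no lower bound in the literature for the number of boundary divisors that grows faster than linearly in $n$.

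Our main result (Theorem \ref{main}) determines the order of growth of $\log N(n)$: for all sufficiently large $n$,
\begin{equation}\label{bounds}
2^{\,n^{3/2}/3}\ \le\ N(n)\ \le\ 2^{\,200\,n^{3/2}}.
\end{equation}
The upper bound counts all components, whatever sheaves they parametrize. The lower bound already holds for divisors of dimension $8n-4$ whose generic points are instanton sheaves. It is deduced from a statement valid in every charge (Theorem \ref{divisors}). Consider a connected nodal curve of degree $n$ made of disjoint smooth plane curves $C_i$, of degrees $d_i\ge3$, and of disjoint lines, such that $C_i$ meets at most $\binom{d_i-2}2$ of the lines, each in one point. We show that every such incidence pattern occurs for the singular locus of the generic sheaf of a boundary divisor.

The number $\binom{d-2}{2}$ is $h^1$ of the normal bundle of a plane curve of degree $d$. Perrin \cite{P2}, building on \cite{ES}, found in this cohomology group an obstruction to smoothing a sheaf singular along the curve. In our construction each attached line absorbs one dimension of the obstruction. The mechanism is related to the classical fact that a plane curve with a line attached need not be smoothable in $\p3$, cf.\ \cite{HH2}. The exponent $3/2$ appears because $\sqrt n$ planes and $n$ lines meet in $n^{3/2}$ points, and the plane curves can be made to pass through an essentially arbitrary half of them. For the upper bound we use B\'ezout's inequality, in the spirit of the estimates of \cite{Ca} for Chow varieties. The essential point there is that a general instanton bundle is described by $O(n^{3/2})$ parameters subject to quadratic equations.

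The constants in \eqref{bounds} are not claimed to be optimal, and we do not classify the boundary components. Unlike the divisors of \cite{JMT1}, ours lie in the singular locus of $\calm(n)$ (Remark \ref{singular}). This agrees with the expectation, expressed in \cite{JMT1} and not settled here, that smoothness of $\calm(n)$ characterizes the divisors attached to rational curves.

The paper is organized as follows. Section 2 collects what we need about ADHM data and 't~Hooft bundles. In Section 3 we study the matrix equations attached to one plane curve passing through prescribed points. In Section 4 we assemble these equations into a degenerating family of monads and show that it lies over $\overline{\cali_0(n)}$. Section 5 identifies the limits and proves that they fill divisors. The upper bound is proved in Section 6, and \eqref{bounds} in Section 7.

We work over $\CC$. For column vectors $a,b$ we write $a\wedge b:=ab^T-ba^T$, and $\mathbf 1$ denotes a column of ones.

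\section{ADHM data and 't Hooft bundles}

Let $z_0,z_1,x,y$ be homogeneous coordinates on $\p3$ and put $L=\langle z_0,z_1\rangle$. A matrix is \emph{over} $L$ if its entries lie in $L$. An \emph{ADHM datum} of charge $n$ consists of matrices $X,Y,I,J$ over $L$, of sizes $n\times n$, $n\times n$, $n\times2$ and $2\times n$, such that $[X,Y]+IJ=0$; see \cite{ADHM,FJ}. It defines a complex
$$
\calo(-1)^{n}\xrightarrow{\ \alpha\ }\calo^{2n+2}\xrightarrow{\ \beta\ }\calo(1)^{n},\qquad
\alpha=\begin{pmatrix}X-x\\ Y-y\\ J\end{pmatrix},\quad
\beta=\begin{pmatrix}y-Y& X-x& I\end{pmatrix}.
$$
Both maps have maximal rank along the line $z_0=z_1=0$, so $\alpha$ degenerates at most along a curve. If $\beta$ is surjective, the cohomology of the complex is an instanton sheaf of charge $n$. A family of data with surjective $\beta$ therefore defines a morphism to $\calm(n)$.

For commuting matrices $X,Y$ over $L$, let $Q(X,Y)$ be the cokernel of the map $(y-Y,\ X-x):\calo^{2n}\to\calo(1)^n$. It is supported on the curve of points $(z:x:y)$ for which $(x,y)$ is a joint eigenvalue of $X(z)$ and $Y(z)$.

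\begin{lemma}\label{J=0}
Suppose that $J=0$ and that $\beta$ is surjective. Then the associated sheaf $F$ is the kernel of $I:\calo^2\to Q(X,Y)$, so $F^{\vee\vee}=\calo^2$ and $F^{\vee\vee}/F=Q(X,Y)$. If a second such datum $(\tilde X,\tilde Y,\tilde I)$ gives an isomorphic sheaf, then
$$ \tilde X=gXg^{-1},\quad \tilde Y=gYg^{-1},\quad \tilde I=gIh\qquad\text{for some } g\in GL_n,\ h\in SL_2. $$
\end{lemma}

\begin{proof}
The Koszul complex $\calo(-1)^n\to\calo^{2n}\to\calo(1)^n$ is a resolution of $Q=Q(X,Y)$, which gives the first assertion. It also shows that $H^0(Q(-1))=\CC^n$ and $H^0(Q)=\CC^n\otimes L$, with $X,Y$ the matrices of multiplication by $x,y$. An isomorphism of sheaves induces isomorphisms of their double duals and of the quotients $Q$. These give $h$ and $g$, and a scalar factor can be moved from $h$ to $g$.
\end{proof}

\begin{lemma}\label{koszul}
Let $(X,Y)$ and $(X',Y')$ be commuting pairs, possibly of different sizes, such that $Q(X,Y)$ and $Q(X',Y')$ have disjoint supports. Then
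$$ (U,V)\longmapsto (XV-VX')-(YU-UY') $$
maps pairs of rectangular matrices over $L$ onto the matrices over $S^2L$.
\end{lemma}

\begin{proof}
The operators $U\mapsto XU-UX'$ and $U\mapsto YU-UY'$ commute. At no point of $\p1$ is $(0,0)$ one of their joint eigenvalues. Hence their Koszul complex $0\to\calo^r\to\calo(1)^{2r}\to\calo(2)^r\to0$ on $\p1$ is exact, and the claim follows from $H^1(\calo_{\p1})=0$.
\end{proof}

A \emph{'t~Hooft bundle} is a locally free extension
\begin{equation}\label{hooft}
0\to\calo(-1)\to E\to I_\Lambda(1)\to0,
\end{equation}
where $\Lambda$ is a union of $n+1$ disjoint lines. These bundles form an irreducible family of instanton bundles \cite{H}. Tensoring \eqref{hooft} by $E$ and using $E(1)|_\Lambda\simeq N_\Lambda$, one gets $H^2(E\otimes E)=0$. So $\calm(n)$ is smooth of dimension $8n-3$ at every 't~Hooft bundle, and $\overline{\cali_0(n)}$ is its only component through such a point.

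\begin{lemma}\label{diagonal}
Let $X=\diag(\xi_s)$ and $Y=\diag(\eta_s)$, where the $n$ lines $\{x=\xi_s,\ y=\eta_s\}$ are pairwise disjoint. Suppose that every row of $I$ is $(z_0,z_1)$ and that every column of $J$ is a nonzero multiple of $(z_1,-z_0)^T$. Then $(X,Y,I,J)$ defines a 't~Hooft bundle.
\end{lemma}

\begin{proof}
The maps $\alpha$ and $\beta$ have maximal rank everywhere, so we get an instanton bundle $E$. The vector $(0,0,z_1,-z_0)^T$ is killed by $\beta$ and defines a section of $E(1)$. This section vanishes exactly on the $n$ given lines and on $z_0=z_1=0$. Its zero scheme has degree $c_2(E(1))=n+1$, so it is reduced.
\end{proof}

\begin{lemma}\label{generated}
Let $c=\lceil\sqrt{6n}\,\rceil$. For general $[E]\in\cali_0(n)$, the bundle $E(c)$ is globally generated.
\end{lemma}

\begin{proof}
By \cite{HH1}, for a general union $\Lambda$ of lines in $\p3$ the restriction maps $H^0(\calo(j))\to H^0(\calo_\Lambda(j))$ have maximal rank. Since $\binom{c+3}3\ge(n+1)(c+1)$, a 't~Hooft bundle with general $\Lambda$ satisfies $H^1(E(c-1))=H^1(I_\Lambda(c))=0$. Thus it is $c$-regular, and this is an open condition.
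\end{proof}

\section{Plane curves through prescribed points}\label{plane}

In this section $d\ge3$, $e=\binom{d-2}2$, and $\Pi$ is a plane with coordinates $z_0,z_1,x$. Let $\Sym$ be the space of symmetric $d\times d$ matrices over $L$, and $\Alt$ the space of skew-symmetric $d\times d$ matrices over $S^2L$. For $X=z_0X_0+z_1X_1\in\Sym$, let $C_X\subset\Pi$ be the curve $\det(X-x)=0$, and define $\theta_X$ by
$$ 0\to\calo_\Pi^{d}\xrightarrow{\,X-x\,}\calo_\Pi(1)^{d}\to\theta_X(2)\to0. $$
If $C_X$ is smooth, then $X-x$ has corank $1$ along it and $\theta_X$ is a theta characteristic without sections \cite[Proposition 4.2]{Be}. Let $K_X$ denote the cokernel of the map $\Sym\to\Alt$, $Y\mapsto[X,Y]$.

\begin{lemma}\label{theta}
Assume that $C_X$ is smooth.
\begin{itemize}
\item[(i)] If $gXg^{-1}$ is symmetric, then $g$ is a multiple of an orthogonal matrix. The matrices $X'\in\Sym$ with $C_{X'}=C_X$ form finitely many $O(d)$-orbits.
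\item[(ii)] The map $Y\mapsto[X,Y]$ has a $3$-dimensional kernel, and $\dim K_X=e$.
\end{itemize}
\end{lemma}

\begin{proof}
As in Lemma \ref{J=0}, isomorphisms $\theta_X\to\theta_{X'}$ correspond to matrices $g$ with $X'=gXg^{-1}$. For such a $g$, the matrix $g^Tg$ commutes with $X$, so it is scalar. Since $C_X$ has finitely many theta characteristics, (i) follows. The matrices over $L$ commuting with $X$ form the space $\Hom(\theta_X,\theta_X(1))=H^0(\calo_{C_X}(1))$, which is spanned by $z_0,z_1,X$. Finally, $3\binom d2-d(d+1)+3=e$.
\end{proof}

For a point $p=(1:\zeta:\chi)$ and a vector $v\in\CC^d$, put
$$ M_p:=X_0+\zeta X_1-\chi,\qquad \nu(v):=z_0^2\;v\wedge X_1v\in\Alt. $$
A triple $(X,a,b)$, with $X\in\Sym$ and $a,b\in L^d$, is called \emph{good} if
\begin{itemize}
\item[(a)] $C_X$ is smooth;
\item[(b)] the map $(a,b):\calo_\Pi^2\to\theta_X(2)$ is surjective;
\item[(c)] the classes of the $\nu(v)$, for $v\in\ker M_p$ and $p\in C_X\setminus\{z_0=0\}$, span $K_X$.
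\end{itemize}
Good triples form an open set.

Fix points $p_j=(1:\zeta_j:\chi_j)$ and numbers $\kappa_j\ne0$, for $1\le j\le m$. Let $\cals$ be the scheme of tuples $(X,Y,a,b,v_1,\dots,v_m)$, with $X,Y\in\Sym$, $a,b\in L^d$ and $v_j\in\CC^d$, such that
\begin{gather}
[X,Y]+a\wedge b+\sum_j\kappa_j^{-1}\nu(v_j)=0,\label{A}\\
M_{p_j}v_j=0\qquad(1\le j\le m).\label{B}
\end{gather}
For $m=0$ these are Barth's equations for instantons of charge $d$, cf.\ \cite{B2}. Let $\cals_r\subset\cals$ be defined by $v_{r+1}=\dots=v_m=0$. Wherever the equations of $\cals_r$ have independent differentials, $\cals_r$ is smooth of dimension
$$ \delta:=2d(d+1)+4d-3\tbinom d2=\tbinom d2+8d. $$

Let $X^0=\diag(\xi_s)$ and $Y^0=\diag(\eta_s)$ be general diagonal matrices. By Lemma \ref{koszul}, the differential of $[X,Y]$ at $(X^0,Y^0)$ is surjective, even if only the off-diagonal entries vary. So the points $(X^0,Y^0,\epsilon z_0\mathbf 1,\epsilon z_1\mathbf 1)$, $\epsilon\in\CC$, are smooth points of $\cals_0$. They all lie on one irreducible component, which we call $\Sigma_0$.

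\begin{lemma}\label{start}
At a general point of $\Sigma_0$ the triple $(X,a,b)$ is good.
\end{lemma}

\begin{proof}
Take general $a^0,b^0\in L^d$ and put $(a,b)=\sqrt\tau\,(a^0,b^0)$. By the implicit function theorem, \eqref{A} has a solution $X=X^0+\tau\dot X+O(\tau^2)$, $Y=Y^0+\tau\dot Y+O(\tau^2)$ with $v=0$ and with constant diagonal entries. It lies on $\Sigma_0$. We check (a)--(c) for small $\tau\ne0$.

The curve $C_{X^0}$ is a union of $d$ general lines. Let $p$ be the node at which $x=\xi_s=\xi_{s'}$. We have
$$ (\eta_s-\eta_{s'})\dot X_{ss'}-(\xi_s-\xi_{s'})\dot Y_{ss'}=a^0_sb^0_{s'}-a^0_{s'}b^0_s, $$
so $\dot X_{ss'}$ does not vanish at $p$. Eliminating the other rows and columns of $X-x$, we find that near $p$ the curve $C_X$ has the equation
$$ \bigl(\xi_s-x+O(\tau^2)\bigr)\bigl(\xi_{s'}-x+O(\tau^2)\bigr)=\tau^2\bigl(\dot X_{ss'}+O(\tau)\bigr)^2 . $$
So every node is smoothed, which proves (a). Condition (b) holds for $(X^0,a^0,b^0)$, is open, and is unaffected by rescaling $(a,b)$.

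For (c), let $v$ be the sum of the basis vectors with indices $s$ and $s'$, so that $M_pv=0$ for $X=X^0$. The image of $[X^0,\cdot\,]$ consists of the matrices whose $(s,s')$ entry is divisible by $\xi_s-\xi_{s'}$ for all $s<s'$. The only nonzero entries of $\nu(v)$ are in positions $(s,s')$ and $(s',s)$, and they are multiples of $z_0^2$. Hence this image and the $\binom d2$ matrices $\nu(v)$ attached to the nodes span $\Alt$. The derivative of $M_pv$ with respect to $(\zeta,\chi,v)$ is surjective, since its image contains $v$, $X^0_1v$ and the other $d-2$ basis vectors. Therefore each pair $(p,v)$ deforms with $X$, and the spanning property persists.
\end{proof}

\begin{lemma}\label{moves}
Let $\Theta\subset\cals_r$ be an irreducible subvariety of dimension at least $\delta-1$. Suppose that at its general point $(X,a,b)$ is good and $\nu(v_1),\dots,\nu(v_r)$ are linearly independent in $K_X$. Then $C_X$ is not constant on $\Theta$. In particular, the curves $C_X$ sweep out a dense subset of $\Pi$ and have only finitely many common points.
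\end{lemma}

\begin{proof}
Fix the curve $C_X$. By Lemma \ref{theta}, $X$ then depends on at most $\binom d2$ parameters, and $(a,b)$ depends on $4d$. Each $v_j$ with $j\le r$ lies in the line $\ker M_{p_j}$, and the image of \eqref{A} in $K_X$ determines it up to sign. After that, $Y$ depends on $3$ parameters. The total $\binom d2+4d+3$ is smaller than $\delta-1$.
\end{proof}

We now make the curve pass through the points $p_j$, one point at a time.

\begin{proposition}\label{chain}
Assume that the $3m$ numbers $\zeta_j,\chi_j,\kappa_j$ are algebraically independent over $\mathbb Q$. For $1\le r\le\min(e,m)$ there are an irreducible component $\Sigma_r$ of $\cals_r$ and an irreducible subvariety $\Xi_r\subset\Sigma_{r-1}\cap\Sigma_r$ with the following properties.
\begin{itemize}
\item[(i)] At a general point of $\Sigma_r$, the triple $(X,a,b)$ is good; $p_j\in C_X$ exactly for $j\le r$; the classes of $\nu(v_1),\dots,\nu(v_r)$ in $K_X$ are independent; and the equations \eqref{A}, \eqref{B} have independent differentials.
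\item[(ii)] At a general point of $\Xi_r$, the triple $(X,a,b)$ is good; $v_r=0$ and $p_r\in C_X$; and the equations \eqref{A} and \eqref{B} for $j\ne r$ have independent differentials.
\item[(iii)] For each of $\Sigma_r$ and $\Xi_r$, the curves $C_X$ have finitely many common points, and these are algebraic over $\mathbb Q(\zeta_j,\chi_j,\kappa_j: j\le r)$.
\end{itemize}
Assertions {\rm(i)} and {\rm(iii)} also hold for $\Sigma_0$.
\end{proposition}

\begin{proof}
Let $k_r\subset\CC$ be the algebraic closure of the field in (iii). The scheme $\cals_r$ and its irreducible components are defined over $k_r$. For $\Sigma_0$, Lemmas \ref{start} and \ref{moves} give (iii). So the points $p_j$ are not on the general curve $C_X$, the matrices $M_{p_j}$ are invertible, and (i) follows.

Suppose that $\Sigma_{r-1}$ has been constructed and that $r\le\min(e,m)$. Let $U\subset\Sigma_{r-1}$ be the open set where the triple is good, the $r-1$ classes are independent, and the equations of $\cals_{r-1}$ have independent differentials. The variety
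$$ \calj=\{(\sigma,p)\in U\times\Pi\ |\ p\in C_X\} $$
is smooth and irreducible, and it dominates $\Pi$ by Lemma \ref{moves}. Let $\calj'\subset\calj$ be the open subset where the projection to $\Pi$ is smooth, $z_0(p)\ne0$, and $\nu(\ker M_p)$ is not contained in the span of $\nu(v_1),\dots,\nu(v_{r-1})$ in $K_X$. It is nonempty by generic smoothness and (c), because $r-1<\dim K_X$. Now $\calj'$ is defined over $k_{r-1}$, and $p_r$ is a generic point of $\Pi$ over $k_{r-1}$. Hence the fibre of $\calj'$ over $p_r$ is nonempty. Let $\Xi_r$ be the closure of one of its components. It has dimension $\delta-1$ and is defined over $k_r$.

At a general point $\sigma\in\Xi_r$, the function $\det M_{p_r}$ has nonzero differential on $\Sigma_{r-1}$, and $M_{p_r}$ has corank $1$. Apply row and column operations that depend regularly on $X$. Near $\sigma$, the equation $M_{p_r}v_r=0$ becomes
$$ v'=0,\qquad \gamma\cdot\det M_{p_r}=0, $$
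where $(v',\gamma)\in\CC^{d-1}\times\CC$ are new linear coordinates for $v_r$. Consider the system formed by \eqref{A}, by \eqref{B} for $j<r$, and by $v'=0$, $\det M_{p_r}=0$, with $v_j=0$ for $j>r$. Since $\nu(v_r)$ is quadratic in $v_r$, the differentials of these equations at $\sigma$ are independent and do not involve $d\gamma$. So they define a smooth germ of dimension $\delta$ on which $\gamma$ is a coordinate. This germ contains the germ of $\Xi_r$, and it coincides with the scheme $\cals_r$ where $\gamma\ne0$. Its closure is the required component $\Sigma_r$. At points near $\sigma$ with $\gamma\ne0$ the $r$ classes are independent, by the choice of $\calj'$.

Lemma \ref{moves} applies both to $\Xi_r\subset\cals_{r-1}$ and to $\Sigma_r$, and gives (iii). It follows that $M_{p_j}$ is invertible at their general points for $j>r$. This completes the proof of (i) and (ii).
\end{proof}

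\section{A degenerating family of monads}\label{family}

An \emph{admissible graph of charge} $n$ is a connected bipartite graph $G$ without multiple edges, with vertices $i=1,\dots,k$ of the first kind and $j=1,\dots,m$ of the second kind, where $k\ge1$ and $m\ge0$. Each vertex $i$ carries a weight $d_i\ge3$, and we require
$$ r_i:=(\text{valence of }i)\le\tbinom{d_i-2}2,\qquad d_1+\dots+d_k+m=n. $$
We fix such a graph in this section and the next.

A \emph{configuration} consists of planes $\Pi_i=\{y=\lambda_ix+\mu_i\}$ and pairwise disjoint lines $\ell_j=\{x=\xi_j,\ y=\eta_j\}$, where $\lambda_i\in\CC$ and $\mu_i,\xi_j,\eta_j\in L$, such that
$$ \rho_{ij}:=\eta_j-\lambda_i\xi_j-\mu_i=\kappa_{ij}(z_1-\zeta_{ij}z_0)\quad\text{with }\kappa_{ij}\ne0. $$
Configurations form a smooth irreducible variety of dimension $3k+4m$. We use $z_0,z_1,x$ as coordinates on $\Pi_i$. Then $\ell_j$ meets $\Pi_i$ at $p_{ij}=(1:\zeta_{ij}:\xi_j(1,\zeta_{ij}))$. Let $\cals^i$ be the scheme of Section \ref{plane} for the degree $d_i$, the points $p_{ij}$ and the numbers $\kappa_{ij}$.

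Besides a configuration and a number $t$, we introduce the following unknowns. Blocks refer to the decomposition $\CC^{n-m}=\bigoplus_i\CC^{d_i}$.
\begin{itemize}
\item Symmetric $d_i\times d_i$ matrices $X_i$ over $L$. We put $C_i=C_{X_i}\subset\Pi_i$.
\item Symmetric matrices $A,B$ over $L$ of size $n-m$. The diagonal blocks of $A$ are zero, and those of $B$ are called $Y_i$.
\item Symmetric matrices $A',B'$ over $L$ of size $m$.
\item Vectors $u_{ij}\in L^{d_i}$ and $v_{ij}\in\CC^{d_i}$. We put $w_{ij}=\lambda_iu_{ij}+z_0v_{ij}$ and form the $(n-m)\times m$ matrices $u=(u_{ij})$, $w=(w_{ij})$.
\item Vectors $a=(a_i)$, $b=(b_i)$ in $L^{n-m}$, and $a',b'$ in $L^m$.
\end{itemize}
Set $\mathsf X=\bigoplus X_i$, $\mathsf Y=\bigoplus(\lambda_iX_i+\mu_i)$, $\xi=\diag(\xi_j)$, $\eta=\diag(\eta_j)$, and
\begin{equation}\label{datum}
\begin{aligned}
\mathbf X&=\begin{pmatrix}\mathsf X+tA& tu\\ u^T&\xi+tA'\end{pmatrix},&
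\mathbf Y&=\begin{pmatrix}\mathsf Y+tB& tw\\ w^T&\eta+tB'\end{pmatrix},\\
\mathbf I&=\begin{pmatrix}a&b\\ a'&b'\end{pmatrix},&
\mathbf J&=\begin{pmatrix}t\,b^T& t^2\,b'^T\\ -t\,a^T& -t^2a'^T\end{pmatrix}.
\end{aligned}
\end{equation}
A direct computation gives
$$ [\mathbf X,\mathbf Y]+\mathbf I\mathbf J=\begin{pmatrix}t\Phi& t\Psi\\ -\Psi^T& t\Phi'\end{pmatrix}, $$
where $\Phi$ and $\Phi'$ are skew-symmetric and
\begin{align*}
\Phi&=[\mathsf X,B]+[A,\mathsf Y]+uw^T-wu^T+a\wedge b+t[A,B],\\
\Phi'&=[\xi,B']+[A',\eta]+u^Tw-w^Tu+t\bigl([A',B']+a'\wedge b'\bigr),\\
\Psi&=\mathsf Xw-w\xi+u\eta-\mathsf Yu+t\bigl(Aw-wA'+uB'-Bu+ab'^T-ba'^T\bigr).
\end{align*}
Let $\calt$ be the scheme defined by $\Phi=\Phi'=\Psi=0$ in the space of all the unknowns, $t$ and the configuration included. It carries the family \eqref{datum} of ADHM data.

Let us solve these equations for $t=0$. The $(i,j)$ block of $\Psi$ is then
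$$ \Psi_{ij}=z_0(X_i-\xi_j)v_{ij}+\rho_{ij}u_{ij}. $$
Denote the coefficient of $z_1$ by a subscript $1$. The equation $\Psi_{ij}=0$ is equivalent to
$$ M_{p_{ij}}v_{ij}=0,\qquad u_{ij}=-\kappa_{ij}^{-1}z_0\,(X_{i,1}-\xi_{j,1})v_{ij}, $$
where $M_{p_{ij}}$ is formed with $X_i$. After this substitution the $i$-th diagonal block of $\Phi$ becomes
$$ [X_i,Y_i]+a_i\wedge b_i+\sum_j\kappa_{ij}^{-1}\nu(v_{ij}). $$
So $\Psi$ and the diagonal blocks of $\Phi$ reduce to the equations of the schemes $\cals^i$.

The remaining equations are $\Phi'$ and the off-diagonal blocks of $\Phi$. They are affine-linear in $A',B'$ and the off-diagonal blocks of $A,B$, and these unknowns occur nowhere else when $t=0$. If the curves $C_i$ are pairwise disjoint, their linear part is surjective by Lemma \ref{koszul}. The vectors $a',b'$ do not occur at all.

Let $\calt_0$ be the part of $\{t=0\}\subset\calt$ where the $C_i$ are pairwise disjoint. We have shown that, for each configuration, the corresponding fibre of $\calt_0$ is an affine bundle over the open subset of $\prod_i\cals^i$ where the $C_i$ are pairwise disjoint.

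For the rest of this section, fix a configuration whose $3k+4m$ coefficients are algebraically independent over $\mathbb Q$. For each $i$, order the lines so that the $r_i$ neighbours of $i$ in $G$ come first. Proposition \ref{chain} gives a chain of irreducible subvarieties of $\cals^i$,
\begin{equation}\label{thechain}
\Sigma^i_0\supset\Xi^i_1\subset\Sigma^i_1\supset\dots\supset\Xi^i_{r_i}\subset\Sigma^i_{r_i}.
\end{equation}
If $\Theta^i$ is a member of the $i$-th chain for each $i$, let $\langle\Theta^1,\dots,\Theta^k\rangle$ be the part of $\calt_0$ lying over $\prod\Theta^i$.

\begin{lemma}\label{smooth}
The variety $\langle\Theta^1,\dots,\Theta^k\rangle$ is nonempty and irreducible. If at most one $\Theta^i$ is of the form $\Xi^i_r$, then its general point is a smooth point of $\calt$. If none is, then the projection from $\calt$ to the space of configurations and values of $t$ is smooth at that point.
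\end{lemma}

\begin{proof}
Let $i\ne i'$. By Proposition \ref{chain}(iii), the common points of the curves of $\Theta^i$ are algebraic over the field generated by the coefficients of the lines and of $\Pi_i$. So none of them lies on $\Pi_{i'}$. A general curve $C_{i'}$ of $\Theta^{i'}$ meets $\Pi_i$ in finitely many points, and a general curve of $\Theta^i$ therefore avoids them. Thus $\langle\Theta^1,\dots,\Theta^k\rangle$ is an affine bundle over a nonempty open subset of $\prod\Theta^i$.

Suppose that no $\Theta^i$ is of the form $\Xi^i_r$. By Proposition \ref{chain}(i) and the discussion above, the Jacobian of $(\Phi,\Phi',\Psi)$ is surjective at a general point, even with $t$ and the configuration held fixed. This proves the last assertion.

Now suppose that $\Theta^i=\Xi^i_r$ for exactly one $i$, and let $\ell_j$ be the $r$-th line in the ordering for $i$. At a general point we have $u_{ij}=v_{ij}=0$. So the differential of $\Psi_{ij}$ along $t=0$ involves only $du_{ij}$ and $dv_{ij}$. It has corank $1$, and its cokernel is detected by the function
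$$ f=v^T\,\Psi_{ij}(1,\zeta_{ij}), $$
where $v$ spans the kernel of $M_{p_{ij}}$ at our point. By Proposition \ref{chain}(ii), the other equations have independent differentials in the other unknowns. It therefore suffices to show that $\partial f/\partial t\ne0$. This derivative is the value of $v^T(a_ib'_j-b_ia'_j)$ at $(1,\zeta_{ij})$, plus terms independent of $a',b'$. By condition (b), $v^Ta_i$ and $v^Tb_i$ do not both vanish at $(1,\zeta_{ij})$. So the derivative is nonzero for general $a',b'$.
\end{proof}

\begin{proposition}\label{limits}
The variety $\langle\Sigma^1_{r_1},\dots,\Sigma^k_{r_k}\rangle$ lies on a unique irreducible component $\calt^*$ of $\calt$. Every point of $\calt^*$ at which $\beta$ is surjective defines a point of $\overline{\cali_0(n)}$.
\end{proposition}

\begin{proof}
Move along the chains \eqref{thechain}, one index $i$ at a time. By Lemma \ref{smooth}, two consecutive varieties $\langle\dots,\Sigma^i_{r-1},\dots\rangle$ and $\langle\dots,\Sigma^i_{r},\dots\rangle$ have a smooth point of $\calt$ in common. Hence they lie on the same unique component. It follows that $\calt^*$ exists and contains $\langle\Sigma^1_0,\dots,\Sigma^k_0\rangle$.

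The latter variety contains the following point. Take $X_i$ and $Y_i$ general diagonal, $B=\bigoplus Y_i$, and
$$ A=A'=B'=u=v=0,\qquad a=z_0\mathbf 1,\quad b=z_1\mathbf 1,\quad a'=z_0\mathbf 1,\quad b'=z_1\mathbf 1. $$
The equations of each $\cals^i$ have independent differentials there, so this is a smooth point of $\calt$. The same values solve $\Phi=\Phi'=\Psi=0$ for every $t$, and the resulting line in $\calt$ is thus contained in $\calt^*$. For general $t$ the datum \eqref{datum} satisfies the hypotheses of Lemma \ref{diagonal}, so it defines a 't~Hooft bundle.

The open subset of $\calt^*$ where $\beta$ is surjective is irreducible, and its image in $\calm(n)$ contains this bundle. Therefore the image is contained in $\overline{\cali_0(n)}$.
\end{proof}

\section{The divisors $\overline{\cald(G)}$}

By the last assertion of Lemma \ref{smooth}, the variety $\langle\Sigma^1_{r_1},\dots,\Sigma^k_{r_k}\rangle$ lies on a unique irreducible component of $\calt_0$. This component dominates the variety of configurations and is contained in $\calt^*$. Let $\calg$ be its open subset defined by the following conditions:
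\begin{itemize}
\item[(1)] the triples $(X_i,a_i,b_i)$ are good;
\item[(2)] for each $i$, the classes $\nu(v_{ij})\in K_{X_i}$, with $j$ adjacent to $i$, are independent;
\item[(3)] $p_{ij}\notin C_i$ if $i$ and $j$ are not adjacent;
\item[(4)] $\beta$ is surjective.
\end{itemize}
By (2) and (3), we have $v_{ij}\ne0$ and $p_{ij}\in C_i$ when $ij$ is an edge of $G$, and $u_{ij}=v_{ij}=0$ otherwise.

\begin{lemma}\label{surjective}
The set $\calg$ is nonempty.
\end{lemma}

\begin{proof}
Conditions (1)--(3) hold generically by Proposition \ref{chain}(i). We show that they imply (4) for general $a',b'$.

Suppose that $\beta$ is not surjective at a point $p$. Then some nonzero row vector $\phi=(\phi_1,\dots,\phi_k,\phi')$ annihilates $\mathbf X-x$, $\mathbf Y-y$ and $\mathbf I$ at $p$. The case $\phi'=0$ is excluded by condition (b). So $p$ lies on a line $\ell_j$, and we may take $\phi'$ to be the $j$-th basis vector. In the $i$-th block, subtract $\lambda_i$ times the equation $\phi(\mathbf X-x)=0$ from $\phi(\mathbf Y-y)=0$. This gives
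\begin{equation}\label{covector}
\rho_{ij}(p)\,\phi_i=z_0(p)\,v_{ij}^T .
\end{equation}
If $p\ne p_{ij}$, this determines $\phi_i$. If $p=p_{ij}$ and $ij$ is an edge, it is impossible. If $p=p_{ij}$ and $ij$ is not an edge, then $\phi_iM_{p_{ij}}=0$, so $\phi_i=0$.

Thus $\phi$ is determined by $p$, independently of $a',b'$. The equation $\phi\mathbf I=0$ then prescribes the values of $a'_j$ and $b'_j$ at $p$. These are two independent conditions, while $p$ varies on a curve. So a general choice of $a',b'$ satisfies them at no point.
\end{proof}

Let $\cald(G)\subset\calm(n)$ be the image of $\calg$. On $\calg$ we have $\mathbf J=0$, and $\mathbf X,\mathbf Y$ are block lower triangular. By Lemma \ref{J=0}, every $[F]\in\cald(G)$ fits into exact sequences
\begin{equation}\label{shape}
0\to F\to\calo^{2}\to Q\to0,\qquad
0\to\bigoplus_{j}\calo_{\ell_j}(1)\to Q\to\bigoplus_{i}\theta_{X_i}(2)\to0 .
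\end{equation}
The singular locus of $F$ is the nodal curve $Z=\bigcup C_i\cup\bigcup\ell_j$. Its dual graph is $G$, and the weights $d_i$ are the degrees of the $C_i$.

\begin{proposition}\label{dimension}
We have $\dim\cald(G)\ge8n-4$.
\end{proposition}

\begin{proof}
For $t=0$ the datum \eqref{datum} does not involve $A,B,A',B'$. Let $\calg'$ be the image of $\calg$ under the map forgetting these matrices. The configuration contributes $3k+4m$ to its dimension, and $a',b'$ contribute $4m$. The $i$-th plane contributes $\binom{d_i}2+8d_i-3$, because $Y_i$ is determined up to $3$ parameters by Lemma \ref{theta}. Hence
$$ \dim\calg'=8n+\sum_i\tbinom{d_i}2 . $$
We must show that the fibres of $\calg'\to\calm(n)$ have dimension at most $4+\sum\binom{d_i}2$.

Take two points in one fibre, and mark the data of the second with a tilde. They have the same curve $Z$. Up to finitely many renumberings, we may assume that they have the same $C_i$ and $\ell_j$, hence the same configuration. Let $g,h$ be as in Lemma \ref{J=0}. The isomorphism $Q\to\tilde Q$ preserves each subsheaf $\calo_{\ell_j}(1)$ and each summand of the quotient in \eqref{shape}. So
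$$ g=\begin{pmatrix}\bigoplus g_i&0\\ \omega^T&\diag(\epsilon'_j)\end{pmatrix}. $$
By Lemma \ref{theta}, $g_i$ is a scalar $\epsilon_i$ times an orthogonal matrix.

The group $SL_2\times\prod O(d_i)$ has dimension $3+\sum\binom{d_i}2$. It acts on the solutions with $t=0$ and preserves (1)--(4). Using this action, we may assume that $h=1$ and $g_i=\epsilon_i$. It remains to see that $g$ then depends on only one parameter.

We have $\tilde X_i=X_i$ and $(\tilde a_i,\tilde b_i)=\epsilon_i(a_i,b_i)$. The $(j,i)$ block of $g(\mathbf Y-\lambda_i\mathbf X)=(\tilde{\mathbf Y}-\lambda_i\tilde{\mathbf X})g$ reads
$$ z_0\,(\epsilon'_jv_{ij}-\epsilon_i\tilde v_{ij})=\rho_{ij}\,\omega_{ij}. $$
Since $\rho_{ij}$ is not proportional to $z_0$, we get $\omega=0$ and $\tilde v_{ij}=(\epsilon'_j/\epsilon_i)v_{ij}$. Now write \eqref{A} in $K_{X_i}$ for both points:
$$ a_i\wedge b_i\equiv-\sum_j\kappa_{ij}^{-1}\nu(v_{ij}),\qquad
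\epsilon_i^2\,a_i\wedge b_i\equiv-\sum_j(\epsilon'_j/\epsilon_i)^2\kappa_{ij}^{-1}\nu(v_{ij}). $$
By (2), we obtain $(\epsilon'_j)^2=\epsilon_i^4$ for every edge $ij$. As $G$ is connected, $\epsilon_1$ determines all the $\epsilon_i$ and $\epsilon'_j$ up to finitely many choices.
\end{proof}

\begin{theorem}\label{divisors}
For every admissible graph $G$ of charge $n$, the variety $\overline{\cald(G)}$ is an irreducible component of $\partial\cali_0(n)$ of dimension $8n-4$. Its generic point is an instanton sheaf of the form \eqref{shape}, singular along a nodal curve with dual graph $G$. Non-isomorphic weighted graphs give different components.
\end{theorem}

\begin{proof}
The set $\cald(G)$ is irreducible, and it lies in $\overline{\cali_0(n)}$ by Proposition \ref{limits}. Its sheaves are not locally free, so it lies in $\partial\cali_0(n)$, which has dimension at most $8n-4$. The first assertion now follows from Proposition \ref{dimension}. If two graphs give the same closure, the constructible sets $\cald(G)$ attached to them meet, and the graph is recovered from the singular locus of a common point.
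\end{proof}

\begin{remark}
The graphs with a single vertex give sheaves singular along a smooth plane curve, as in \cite{P2}. The smallest graph with an edge corresponds to a plane quartic with a line attached, in charge $5$. When $m\ge1$, the sheaf $Q(-2)$ is not a theta characteristic of $Z$: it contains $\calo_{\ell_j}(-1)$ but, by \eqref{covector}, does not have it as a quotient. There is no conflict with \cite[Th\'eor\`eme 0.1]{P2}, which concerns only the deformations called reduced there.
\end{remark}

\begin{remark}\label{singular}
Twist $Q$ by line bundles on $Z$ close to the trivial one. Since $H^1(Q)=0$, the surjection $\calo^2\to Q$ deforms along with $Q$. As the curves $C_i$ have positive genus, we obtain an irreducible family of non locally free instanton sheaves whose closure strictly contains $\overline{\cald(G)}$. This family cannot lie in $\overline{\cali_0(n)}$. So $\calm(n)$ is reducible, and hence singular, along $\overline{\cald(G)}$.
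\end{remark}

\section{An upper bound for the number of boundary components}

\begin{lemma}\label{regular}
A semistable rank $2$ sheaf $F$ with Chern classes $(0,n,0)$ is trivial on a general line and is $q$-regular, where $q=n^2+2n$.
\end{lemma}

\begin{proof}
The first claim is the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}. It implies $h^0(F(j))\le2h^0(\calo(j))$ for all $j$, and likewise on a general plane $\Pi$. We use Mumford's argument \cite[Lecture 14]{Mu}: if a general hyperplane section of a torsion free sheaf $F'$ is $r$-regular, then $H^i(F'(j))=0$ for $i\ge2$ and $j\ge r-i$, and $F'$ is $\bigl(r+h^1(F'(r-1))\bigr)$-regular. Since $h^1(F|_\Pi(-1))=n$, the sheaf $F|_\Pi$ is $n$-regular. Then
$$ h^1(F(n-1))=h^0(F(n-1))-\chi(F(n-1))\le n(n+1), $$
and the second claim follows.
\end{proof}

We use B\'ezout's inequality in the form given in \cite[Example 12.3.1]{Fu}: the sum of the degrees of the irreducible components of an intersection is at most the product of the degrees.

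\begin{lemma}\label{bezout}
Let $P$ be an irreducible subvariety of an affine space, and let $h,\psi_0,\dots,\psi_s$ be polynomials of degree at most $\Delta$. Suppose that $P_h=P\setminus\{h=0\}$ is nonempty and that $\psi=(\psi_0:\dots:\psi_s)$ is a morphism on $P_h$. Let $\caly$ be the closure of $\psi(P_h)$, of dimension $r\ge1$. Then at most $(\Delta+1)\Delta^{r-1}\deg P$ prime divisors of $\caly$ have their general point outside $\psi(P_h)$.
\end{lemma}

\begin{proof}
Replacing $P$ by a component of a general linear section, we may assume that $\dim P=r$. Take finitely many divisors as in the statement. A general linear subspace of codimension $r-1$ cuts $\caly$ in a curve $\Gamma$, which meets these divisors at distinct points outside $\psi(P_h)$. The preimage $\Gamma'\subset P_h$ of $\Gamma$ is a curve of degree at most $\Delta^{r-1}\deg P$, and its image is dense in $\Gamma$. So each of these points is the limit of $\psi$ along a branch of the projective closure of $\Gamma'$, centred at infinity or on $\{h=0\}$. There are at most $(1+\Delta)\deg\Gamma'$ such branches.
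\end{proof}

\begin{proposition}\label{upper}
We have $\log_2N(n)\le80\sqrt6\;n^{3/2}+O(n\log n)$.
\end{proposition}

\begin{proof}
We first realize the boundary components as divisors on a projective variety of dimension $8n$. We then dominate this variety by one of small degree and apply Lemma \ref{bezout}.

\smallskip\noindent\emph{Step 1. A projective model.}
Write $\calm(n)$ as the good quotient $\pi:R\to\calm(n)$ of the usual open subset of a Quot scheme by a group $GL(W)$; see \cite[Section 4.3]{HL}. Put $w=\dim W$. The closure $R_0$ of $\pi^{-1}(\cali_0(n))$ is irreducible of dimension $8n-4+w^2$, and it maps onto $\overline{\cali_0(n)}$. The variety $\cali_0(n)$ is affine by \cite{CO}, and $\pi$ is an affine morphism. So the complement of $\pi^{-1}(\cali_0(n))$ in $R_0$ has pure codimension $1$. Hence the components of $\partial\cali_0(n)$ are dominated by prime divisors $R_1,\dots,R_{N(n)}\subset R_0$.

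Let $s=\chi(F(q+1))$ for $[F]\in\calm(n)$. Choose points $o,o_1,\dots,o_s\in\p3$, fix coordinate vectors for them, and let $l_\alpha$ be the line joining $o$ to $o_\alpha$. Call a semistable sheaf $F$ \emph{adapted} if it is locally free along each $l_\alpha$ and trivial on it, and no nonzero section of $F(q+1)$ vanishes at all the $o_\alpha$. This is an open condition. By Lemma \ref{regular}, for a general choice of the points it holds at the general point of each of $R_0,R_1,\dots,R_{N(n)}$.

A basis $\varepsilon$ of the fibre of an adapted sheaf $F$ at $o$ trivializes $F$ on every $l_\alpha$. Evaluation at the points $o_\alpha$ then identifies $H^0(F(q))$ with a subspace $U(F,\varepsilon)\subset\CC^{2s}$.

This subspace determines $(F,\varepsilon)$ up to isomorphism. Indeed, since evaluation is injective on $H^0(F(q+1))$, the subspace determines the kernel of
$$ H^0(F(q))\otimes H^0(\calo(1))\to H^0(F(q+1)). $$
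By $q$-regularity this kernel gives a presentation of $F$. The evaluation map at $o_1$ then recovers $\varepsilon$.

Let $\tilde R_j$, for $0\le j\le N(n)$, be the bundle of bases $\varepsilon$ over the adapted locus of $R_j$. Then $U$ is a morphism from $\tilde R_0$ to a Grassmannian. Its fibres are $GL(W)$-orbits, of dimension at most $w^2$, with equality over stable sheaves. As $\dim\tilde R_0=8n+w^2$, the closure $\caly$ of $U(\tilde R_0)$ has dimension $8n$. For $j\ge1$, the closure $\caly_j$ of $U(\tilde R_j)$ has dimension at least $8n-1$. Since $U(F,\varepsilon)$ determines $F$, the $\caly_j$ are $N(n)$ distinct prime divisors of $\caly$, and their general points do not come from instanton bundles.

\smallskip\noindent\emph{Step 2. A parameter space of small degree.}
Let $V=\CC^5$, let $S_j=H^0(\calo(j))$, and let $c$ be as in Lemma \ref{generated}. Consider a nowhere vanishing $f\in\Lambda^2V\otimes S_{2c}$ with $f\wedge f=0$. It defines a rank $2$ bundle $E_f$ with $c_1=0$ by the exact sequence
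\begin{equation}\label{plucker}
0\to E_f(-c)\to V\otimes\calo\xrightarrow{\,f\wedge\,}\Lambda^3V\otimes\calo(2c)\xrightarrow{\ \varphi\ }V\otimes\Lambda^4V\otimes\calo(4c).
\end{equation}
Here the components of $\varphi$ are the exterior products with the five columns of the skew matrix $f$. Exactness is checked pointwise, where $f$ is decomposable.

By Lemma \ref{generated}, for general $[E]\in\cali_0(n)$ five general sections generate $E(c)$, and so $E\simeq E_f$ for some $f$. The condition that $f$ is nowhere zero and $E_f$ is an instanton bundle of charge $n$ is open on $\{f\wedge f=0\}$. Hence some irreducible component $P'$ of $\{f\wedge f=0\}$ has an open subset that maps dominantly to $\cali_0(n)$. The equations $f\wedge f=0$ are quadratic in the coefficients of $f$, so
$$ \log_2\deg P'\le\dim(\Lambda^2V\otimes S_{2c})=10\tbinom{2c+3}3=80\sqrt6\;n^{3/2}+O(n). $$
Let $P$ be the product of $P'$ with the space of $5\times2$ matrices $g$, so that $\deg P=\deg P'$. For general $(f,g)\in P$, the columns of $f(o)g$ form a basis $\varepsilon$ of the fibre of $E_f$ at $o$. The rational map $(f,g)\mapsto U(E_f,\varepsilon)$ from $P$ to $\caly$ is dominant.

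\smallskip\noindent\emph{Step 3. The degree of this map.}
Call a matrix \emph{small} if it has $n^{O(1)}$ rows and columns and its entries are polynomials of degree at most $2$ in $(f,g)$. Each of the following conditions holds at the general point of $P$. Once the preceding ones hold, each is expressed by the ranks of $n^{O(1)}$ small matrices.
\begin{itemize}
\item The form $f$ is nowhere zero. By Macaulay's theorem, this means that the map $S_{6c}^{10}\to S_{8c}$ given by its components is surjective.
\item $H^0(E_f(-1))=H^1(E_f(-2))=0$. By \eqref{plucker}, $H^0(E_f(j))$ is the kernel of $f\wedge$ on $V\otimes S_{j+c}$, and $H^1(E_f(-2))$ is the middle homology of
$$ V\otimes S_{c-2}\to\Lambda^3V\otimes S_{3c-2}\to V\otimes\Lambda^4V\otimes S_{5c-2}. $$
\item $E_f$ is adapted. Triviality on $l_\alpha$ means $H^0(E_f(-1)|_{l_\alpha})=0$. This space, and the space of sections of $E_f(q+1)$ vanishing at all the $o_\alpha$, are kernels of small matrices.
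\item The matrix $f(o)g$ has rank $2$.
\end{itemize}
Assume that these conditions hold, and consider the linear system
$$ f\wedge\sigma=0,\qquad f|_{l_\alpha}\wedge\sigma_\alpha=0,\qquad \sigma_\alpha(o)=f(o)g\,\gamma_\alpha,\qquad \sigma_\alpha(o_\alpha)=\sigma(o_\alpha) $$
in the unknowns $\sigma\in V\otimes S_{q+c}$, $\sigma_\alpha\in V\otimes H^0(\calo_{l_\alpha}(c))$ and $\gamma_\alpha\in\CC^2$, for $1\le\alpha\le s$. Its matrix is small, and the projection to $(\gamma_\alpha)\in\CC^{2s}$ maps its solution space isomorphically onto $U(E_f,\varepsilon)$.

For each of the small matrices above, including the last, choose a minor of largest size that is not identically zero on $P$. Let $h$ be the product of these minors. Then $\deg h=n^{O(1)}$. On $P_h$ all the matrices have their generic ranks, so $E_f$ is an adapted instanton bundle there. By Cramer's rule, the Pl\"ucker coordinates of $U(E_f,\varepsilon)$ are given on $P_h$ by polynomials $\psi_0,\psi_1,\dots$ of degree $n^{O(1)}$.

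By Step 1, the general points of the $\caly_j$ lie outside $\psi(P_h)$. Lemma \ref{bezout}, with $r=8n$ and $\Delta=n^{O(1)}$, gives $\log_2N(n)\le\log_2\deg P+O(n\log n)$.
\end{proof}

\section{Growth of the number of boundary components}

It remains to count admissible graphs. Let $N'(n)\le N(n)$ be the number of components of $\partial\cali_0(n)$ that have dimension $8n-4$ and whose generic point is an instanton sheaf.

\begin{theorem}\label{main}
As $n\to\infty$,
$$ \frac{2}{3\sqrt3}\,n^{3/2}-O(n\log n)\ \le\ \log_2N'(n)\ \le\ \log_2N(n)\ \le\ 80\sqrt6\;n^{3/2}+O(n\log n). $$
In particular, $2^{\,n^{3/2}/3}\le N'(n)\le N(n)\le2^{\,200\,n^{3/2}}$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upper}. For the lower bound, put
$$ d=\lfloor\sqrt{n/3}\rfloor,\qquad k=\lfloor(n-d^2)/d\rfloor,\qquad m=n-kd,\qquad e=\tbinom{d-2}2 . $$
Then $k=2d+O(1)$, $m=d^2+O(d)$ and $e=d^2/2+O(d)$. Give all $k$ vertices of the first kind the weight $d$.

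Join the vertex $j=1$ to every vertex $i$, and attach each other vertex $j$ to a single vertex $i$, distributing them evenly. For large $n$ this gives a spanning tree in which every vertex $i$ has valence at most $d$. Now add $e-d$ further edges at each vertex $i$, in an arbitrary way. All the resulting graphs are admissible of charge $n$, and their number is at least
$$ \binom{m-d}{e-d}^{k}=2^{\,k(d^2-O(d))}=2^{\,2d^3-O(n)}. $$
An isomorphism class contains at most $k!\,m!=2^{O(n\log n)}$ of them. Since $2d^3=\frac{2}{3\sqrt3}n^{3/2}+O(n)$, Theorem \ref{divisors} gives the lower bound. The last assertion holds because $\frac2{3\sqrt3}>\frac13$ and $80\sqrt6<200$.
\end{proof}

\begin{thebibliography}{JMaT}

\bibitem[ADHM]{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin, Yu. I. Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem[B1]{B1} W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\mathbb P_n$}, Math. Ann. \textbf{226} (1977), 125--150.

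\bibitem[B2]{B2} W. Barth, \emph{Irreducibility of the space of mathematical instanton bundles with rank 2 and $c_2=4$}, Math. Ann. \textbf{258} (1981), 81--106.

\bibitem[Be]{Be} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[Ca]{Ca} F. Catanese, \emph{Chow varieties, Hilbert schemes and moduli spaces of surfaces of general type}, J. Algebraic Geom. \textbf{1} (1992), 561--595.

\bibitem[CO]{CO} L. Costa, G. Ottaviani, \emph{Nondegenerate multidimensional matrices and instanton bundles}, Trans. Amer. Math. Soc. \textbf{355} (2003), 49--55.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str{\o}mme, \emph{Stable rank-2 vector bundles on $\mathbb P^3$ with $c_1=0$ and $c_2=3$}, Math. Ann. \textbf{255} (1981), 123--135.

\bibitem[FJ]{FJ} I. B. Frenkel, M. Jardim, \emph{Complex ADHM equations and sheaves on $\mathbb P^3$}, J. Algebra \textbf{319} (2008), 2913--2937.

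\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GS]{GS} L. Gruson, M. Skiti, \emph{3-instantons et r\'eseaux de quadriques}, Math. Ann. \textbf{298} (1994), 253--273.

\bibitem[H]{H} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\mathbb P^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[HH1]{HH1} R. Hartshorne, A. Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, Lecture Notes in Math. \textbf{961}, Springer, 1982, 169--188.

\bibitem[HH2]{HH2} R. Hartshorne, A. Hirschowitz, \emph{Smoothing algebraic space curves}, Lecture Notes in Math. \textbf{1124}, Springer, 1985, 98--131.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JMaT]{JMaT} M. Jardim, M. Maican, A. S. Tikhomirov, \emph{Moduli spaces of rank 2 instanton sheaves on the projective space}, Pacific J. Math. \textbf{291} (2017), 399--424; arXiv:1702.06553.

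\bibitem[JMT1]{JMT1} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{New divisors in the boundary of the instanton moduli space}, Mosc. Math. J. \textbf{18} (2018), 117--148; arXiv:1501.00736.

\bibitem[JMT2]{JMT2} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{Two infinite series of moduli spaces of rank 2 sheaves on $\mathbb P^3$}, Ann. Mat. Pura Appl. \textbf{196} (2017), 1573--1608; arXiv:1604.01605.

\bibitem[JV]{JV} M. Jardim, M. Verbitsky, \emph{Trihyperk\"ahler reduction and instanton bundles on $\mathbb{CP}^3$}, Compos. Math. \textbf{150} (2014), 1836--1868.

\bibitem[Mu]{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies \textbf{59}, Princeton University Press, 1966.

\bibitem[NT]{NT} M. S. Narasimhan, G. Trautmann, \emph{Compactification of $M_{\mathbb P_3}(0,2)$ and Poncelet pairs of conics}, Pacific J. Math. \textbf{145} (1990), 255--365.

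\bibitem[P1]{P1} N. Perrin, \emph{Deux composantes du bord de $\mathbf I_3$}, Bull. Soc. Math. France \textbf{130} (2002), 537--572; arXiv:math/9901011.

\bibitem[P2]{P2} N. Perrin, \emph{D\'eformations de fibr\'es vectoriels sur les vari\'et\'es de dimension 3}, Manuscripta Math. \textbf{116} (2005), 449--474; arXiv:math/0112199.

\bibitem[T1]{T1} A. S. Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space}, Izv. Math. \textbf{76} (2012), 991--1073.

\bibitem[T2]{T2} A. S. Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with even $c_2$ on projective space}, Izv. Math. \textbf{77} (2013), 1195--1223.

\end{thebibliography}

\end{document}
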